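\documentclass[reqno]{amsart}

\usepackage{amssymb, mathtools}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\F}{\mathbf F}
\newcommand{\p}{\mathfrak p}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title[Minimal invariable generating sets of $S_n$]{A short proof of the Garzoni--Gill bounds for minimal invariable generating sets of $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garzoni and Gill showed that the largest minimal invariable generating sets of $S_n$ have more than $n/2-\log n$ and fewer than $n/2+\Delta(n)+O(\log n/\log\log n)$ members, where $\Delta$ is the divisor function. We give a simpler proof of both bounds.
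\end{abstract}

\maketitle

\section{Introduction}

A set $I$ of conjugacy classes of a finite group $G$ \emph{invariably generates} $G$ if no proper subgroup of $G$ meets every class in $I$. If $I$ is minimal under inclusion with this property, it is called a \emph{MIG-set}. Write $m_I(G)$ for the maximum size of a MIG-set of $G$.

The purpose of this note is to simplify the proof of the following theorem of Garzoni and Gill \cite[Theorem 1.1]{GG}. Here $\log=\log_2$, and $\Delta(n)$ counts the divisors of $n$.

\begin{theorem}\label{t: main}
For $n\geq 2$ we have
\[
\frac n2-\log n<m_I(S_n)<\frac n2+\Delta(n)+O\left(\frac{\log n}{\log\log n}\right).
\]
\end{theorem}

Our proof of the lower bound is self-contained, and one argument covers all $n\geq 6$. Our proof of the upper bound, like the original, depends on the classification of finite simple groups. It does not use the computer-assisted determination of the primitive groups with many conjugacy classes \cite{GGclasses}, which is the main input in \cite{GG}. Nor does it use the number-theoretic results of Kane \cite{Kane} and Robin \cite{Robin}.

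\subsection{Methods of proof}

Call $i\in\{0,\dots,n\}$ a \emph{partial sum} of a partition of $n$ if some of the parts add up to $i$, and a \emph{gap} otherwise. We identify the conjugacy classes of $S_n$ with partitions of $n$. A class then misses the stabilizer of an $i$-subset exactly when $i$ is one of its gaps.

\medskip
\noindent{\bf The lower bound.} The combinatorial input is the following.

\begin{proposition}\label{p: partitions}
Let $n\geq 6$ and $h=\lfloor n/2\rfloor-2$. There exist partitions $x_1,\dots,x_h$ of $n$, and a set $A$ of at most $\log(n/6)$ integers, such that for each $t$:
\begin{enumerate}
\item $t$ is a gap of $x_t$;
\item every other gap of $x_t$ in $\{1,\dots,h\}$ belongs to $A$.
\end{enumerate}
\end{proposition}

The shape of the $x_t$, including the dyadic choice of $A$, comes from \cite{GG}. We make two changes. First, the building blocks are obtained by an induction that always passes through partitions of odd numbers, so it never meets an exceptional case. Second, we do not construct a MIG-set. We add three classes of cycles to the $x_t$, which makes invariable generation easy to see, and observe that \emph{every} MIG-set inside the resulting set contains $x_t$ for all $t\notin A$. No partition has to be adjusted afterwards, and no individual degree has to be examined.

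\medskip
\noindent{\bf The upper bound.} Let $k(M)$ be the number of conjugacy classes of a group $M$. As in \cite{GG}, the upper bound reduces to a count of subgroups.

\begin{proposition}\label{p: upper}
The primitive maximal subgroups $M$ of $S_n$ with $k(M)\geq n/2$ fall into $O(\log n/\log\log n)$ conjugacy classes.
\end{proposition}

Only large $n$ matter here, so no list of small exceptions is needed. Apart from $A_n$ and the affine group, four families of subgroups remain, each with two parameters. A single remark counts all four: given $n$, the smaller parameter $s$ determines the other, and $(cs)^s\leq n$ for an absolute constant $c>0$. For $S_d$ acting on $s$-subsets, this inequality follows from the hypothesis on $k(M)$. That is why we need no theorem on repeated binomial coefficients.

\subsection{Context}

Invariable generation goes back to Dixon \cite{Dix}, and the study of $m_I(G)$ to Garzoni and Lucchini \cite{GL}. The latter authors noted that $m_I(S_n)\leq n/2+o(n)$ follows from the Liebeck--Shalev count of all classes of maximal subgroups of $S_n$ \cite{LS}, a result we do not use. The only earlier proof of Theorem~\ref{t: main} known to us is the one in \cite{GG}.

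Besides the debts recorded above, Lemma~\ref{l: block} is a slightly weaker form of \cite[Lemma 2.1]{GG}, with a different proof. Lemmas~\ref{l: lie} and~\ref{l: as} follow the asymptotic part of \cite{GGclasses}, namely its \S2.5, and we prove them from general results on simple groups. The argument with transpositions in \S\ref{s: lower} is classical. Counting the solutions of $\binom ds=n$ by bounding $s$ is an idea of Singmaster \cite{Sin}.

The explicit estimates in \cite{GG} also show that $m_I(S_n)<n-1$ for every $n\geq5$. We do not track constants in the upper bound, so we recover this corollary only for large $n$.

\subsection{Structure of the paper and notation}

Section~\ref{s: lower} treats the lower bound and Section~\ref{s: upper} the upper bound; they are independent. In a partition, $1^b$ stands for $b$ parts equal to $1$. We write $[a,b]$ for the set of integers $i$ with $a\leq i\leq b$. Both $f\ll g$ and $g\gg f$ mean that $f\leq Cg$ for an absolute constant $C$.

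\section{The lower bound}\label{s: lower}

We start with partitions that have essentially one symmetric pair of gaps.

\begin{lemma}\label{l: block}
Let $a\geq1$ and $m>3a$ be integers. There is a partition $\p_{a,m}$ of $m$ whose gaps are $a$, $m-a$ and possibly $m/2$, where $m/2$ can be a gap only if $m\in\{4a+2,4a+4\}$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m\leq 4a+2$, take $(1^{a-1},a+1,m-2a)$. Its set of partial sums is
\[
\big([0,2a]\setminus\{a\}\big)\cup\big([m-2a,m]\setminus\{m-a\}\big).
\]
Since $m>3a$, both $a$ and $m-a$ are gaps. Any other gap lies strictly between $2a$ and $m-2a$, in which case $m=4a+2$ and the gap is $m/2$.

If $m\geq4a+3$, choose $c\in\{a+1,a+2\}$ so that $m-c$ is odd, and append the part $c$ to $\p_{a,m-c}$, which exists because $m-c>3a$. As $m-c$ is odd, the new set of partial sums is
\[
\big([0,m-c]\setminus\{a,m-c-a\}\big)\cup\big([c,m]\setminus\{a+c,m-a\}\big).
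\]
Since $c>a$, both $a$ and $m-a$ are gaps. Since $a+2c\leq3a+4\leq m$, the two intervals overlap, and both contain $a+c$ and $m-c-a$. Hence there is no further gap unless these two numbers coincide. If they do, they equal $m/2$, and $m=2a+2c\in\{4a+2,4a+4\}$.
\end{proof}

\subsection{Proof of Proposition~\ref{p: partitions}}

The lemma supplies $x_t$ directly when $t<n/3$. For larger $t$, we make $t$ the upper gap of a partition of a smaller number and append one long part.

\begin{proof}[Proof of Proposition~\ref{p: partitions}]
Put $u_j=n/(3\cdot2^j)$ and
\[
A=\{\lceil u_j\rceil-1 : j\geq1,\ u_j\geq2\},
\]
so that $|A|\leq\log(n/6)$. Let $t\in[1,h]$. If $t<n/3$, take $x_t=\p_{t,n}$, whose only gap in $[1,h]$ is $t$.

Suppose that $t\geq n/3$. Then $4\leq n-2t\leq n/3$, so there is $j\geq1$ such that $u=u_j$ satisfies
\[
u<n-2t\leq2u.
\]
In particular $u\geq2$. Let $a=\lceil u\rceil-1\in A$, so that $1\leq u-1\leq a<u$. We have $t\geq n/3\geq2u>2a$, so $\p_{a,a+t}$ exists. Moreover
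\[
t\leq \frac n2-2=3u-2\leq3a+1\quad\text{if } j=1,
\]
while
\[
t\geq \frac n2-u\geq5u>3a+4\quad\text{if } j\geq2.
\]
Thus $a+t\notin\{4a+2,4a+4\}$, and the gaps of $\p_{a,a+t}$ are exactly $a$ and $t$. Let $x_t$ be obtained from it by appending the part $n-a-t$. This part exceeds $t$, because $a<n-2t$, so $t$ remains a gap. Finally $a+t\geq(u-1)+(n/2-u)>h$, so $x_t$ has no gaps in $[1,h]$ other than $a$ and $t$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t: main}]
If $n\leq5$, then $n/2-\log n<1\leq m_I(S_n)$. Let $n\geq6$, and take $h$, $A$ and the $x_t$ from Proposition~\ref{p: partitions}. Let $Y$ consist of $x_1,\dots,x_h$ and the classes of cycles of lengths
\[
2,\qquad n-h-1,\qquad n-h.
\]
The last two lengths are coprime and exceed $n/2$.

Suppose that $H\leq S_n$ meets every class in $Y$. Each $i\in[1,h]$ is a gap of $x_i$, and each $i$ with $h<i\leq n/2$ is a gap of the class of $(n-h)$-cycles. So $H$ is transitive. Write $\alpha\sim\beta$ if $\alpha=\beta$ or the transposition $(\alpha\,\beta)$ lies in $H$. This is an $H$-invariant equivalence relation, so its classes are blocks of a common size $b$, and $b\geq2$ because $H$ contains a transposition.

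Assume that $b<n$, so $b\leq n/2$, and let $g\in H$ be a cycle of length $\ell>n/2$. A block containing both a fixed point and a moved point of $g$ would be $g$-invariant, and so would contain all $\ell$ moved points, which is impossible. Hence the support of $g$ is a union of blocks, and $b$ divides $\ell$. Thus $b$ divides both $n-h-1$ and $n-h$, a contradiction. Therefore $b=n$, and $H=S_n$.

It follows that $Y$ contains a MIG-set $I$. Let $t\in[1,h]\setminus A$. Our three cycles each fix at least $h$ points, so $x_t$ is the only member of $Y$ having $t$ as a gap. Some member of $I$ misses the stabilizer of a $t$-subset, and hence $x_t\in I$. These classes $x_t$ are distinct, since $t$ is not a gap of $x_s$ for $s\neq t$. As $\log6>5/2$, we obtain
\[
|I|\geq h-|A|\geq\frac n2-\frac52-\log\frac n6>\frac n2-\log n.\qedhere
\]
\end{proof}

\section{The upper bound}\label{s: upper}

We first record the published estimates that we need for groups of Lie type.

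\begin{lemma}\label{l: lie}
Let $L$ be a simple group of Lie type of untwisted rank $r$ over $\F_q$, other than a Suzuki group.
\begin{enumerate}
\item Every almost simple group $M$ with socle $L$ satisfies $k(M)\leq100q^r$.
\item Every proper subgroup $K$ of $L$ satisfies $|L:K|\gg q^{6r/5}$, unless $L=\PSL_{r+1}(q)$ and $K$ fixes a point or a hyperplane of the projective space.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is due to Fulman and Guralnick \cite[Corollary 1.2]{FG}. For (2), if $L$ is not linear, the table of minimal permutation degrees \cite[Table 4]{GMPS} gives $|L:K|\gg q^{\max(3,\,2r-2)}$. Let $L=\PSL_d(q)$, with $d=r+1$. If $K$ fixes an $m$-subspace of $\F_q^d$ with $2\leq m\leq d-2$, then $r\geq 3$ and $|L:K|\geq q^{m(d-m)}\geq q^{2r-2}$. If $K$ is irreducible, then $|L:K|\gg q^{3/2},q^4,q^5,q^{12}$ for $d=2,3,4,5$ respectively \cite[Chapter 8]{BHR}, and $|L:K|\gg q^{(d-2)(d-3)/2}$ for $d\geq6$ by \cite[Theorem 1]{Kantor}. (The normalizers of symplectic groups, which that theorem sets aside, satisfy this bound too.) Each of these exponents is at least $6r/5$.
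\end{proof}

\begin{lemma}\label{l: as}
Let $n$ be sufficiently large, and let $M\neq A_n$ be an almost simple primitive maximal subgroup of $S_n$ with $k(M)\geq n/2$. Then the socle $L$ of $M$ is permutation isomorphic to one of the following:
\begin{enumerate}
\item $A_d$ acting on $s$-subsets, where $1\leq s\leq d/2$ and $s^2\ll d$;
\item $\PSL_d(q)$ acting on the points of projective space.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a point stabilizer in $M$. By primitivity, $H$ is maximal in $M$ and $L$ is transitive. As $|L|\geq n$, we may disregard finitely many simple groups. In particular, $L$ is alternating or of Lie type.

Suppose that $L\cong A_d$, with $d$ large. Then $M$ is $A_d$ or $S_d$, so $n\leq2k(M)\leq4p(d)$, where $p$ is the partition function. The elementary bound $p(d)<e^{\pi\sqrt{2d/3}}$ \cite[Theorem 14.5]{Apo} gives
\begin{equation}\label{e: sqrt}
\log n\ll\sqrt d.
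\end{equation}
If $H$ is primitive on the $d$ letters, then $|S_d:H|\geq\lfloor(d+1)/2\rfloor!$ by Bochert's theorem \cite[Theorem 3.3B]{DM}, since $H$ does not contain $A_d$. If $H$ preserves a partition into $b\geq2$ blocks of size $a\geq2$, then $|S_d:H|$ is at least the number of such partitions, which is at least $(b!)^{a-1}\geq2^{(a-1)(b-1)}$. In both cases $2n\geq|S_d:H|\geq2^{d/4}$, contradicting \eqref{e: sqrt}. So $H$ is intransitive and, being maximal, is the stabilizer of an $s$-subset with $1\leq s\leq d/2$. Now $2^s\leq\binom ds=n$, and \eqref{e: sqrt} yields $s^2\ll d$.

Suppose that $L$ is of Lie type. Since $M$ is maximal in $S_n$ and $M\neq A_n$, it contains an odd permutation. So $|\Out(L)|$ is even, and $L$ is not a Suzuki group. By Lemma~\ref{l: lie}(1), the subgroup $K=H\cap L$ has index $n\leq200q^r$ in $L$; in particular $q^r$ is large. By Lemma~\ref{l: lie}(2), $L=\PSL_{r+1}(q)$ and $K$ lies in the stabilizer $P$ in $L$ of a point or a hyperplane. This $P$ is unique, because the intersection of two distinct such stabilizers has index at least $q^{\max(2,\,2r-1)}\geq q^{3r/2}$. As $\Aut(L)$ permutes these stabilizers and $H$ normalizes $K$, it follows that $H$ normalizes $P$. By maximality $H=N_M(P)$, so $K=P$. The actions on points and on hyperplanes are permutation isomorphic, and (2) follows.
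\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: upper}]
We may take $n$ large and $M\neq A_n$. By the O'Nan--Scott theorem \cite{LPS} and Lemma~\ref{l: as}, $M$ is conjugate in $S_n$ to one of the following:
\begin{itemize}
\item[(a)] $\AGL_d(p)$, where $n=p^d$ and $p$ is prime;
\item[(b)] $S_x\wr S_y$ in product action, where $n=x^y$;
\item[(c)] $T^{y+1}.(\Out(T)\times S_{y+1})$ in diagonal action, where $T$ is nonabelian simple of order $x$ and $n=x^y$;
\item[(d)] the normalizer of $\PSL_{y+1}(x)$ acting on points, where $n=1+x+\dots+x^y$;
\item[(e)] the normalizer of $A_x$ acting on $y$-subsets, where $n=\binom xy$, $y\leq x/2$ and $y^2\ll x$.
\end{itemize}
Case (a) gives at most one class. In the other cases a pair $(x,y)$ gives at most two classes, since at most two finite simple groups have any given order \cite{KLST}.

In each of (b)--(e), $n$ is strictly increasing in $x$ and in $y$, so either parameter determines the other. Moreover $s=\min(x,y)$ satisfies
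\[
(cs)^s\leq n
\]
for an absolute constant $c>0$. Indeed, $s^s\leq x^y\leq n$ in (b)--(d), while in (e) we have $s=y$, $(x/s)^s\leq n$ and $x/s\gg s$. Consequently either $s\leq\sqrt{\log n}$ or $s\log(c\sqrt{\log n})\leq\log n$. So $s=O(\log n/\log\log n)$, and the same bound holds for the number of pairs $(x,y)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t: main}]
Let $\{\calC_1,\dots,\calC_t\}$ be a MIG-set of $S_n$; we may assume that $t\geq n/2$. By minimality, no $\calC_i$ is trivial, and for each $j$ some maximal subgroup $M_j$ meets every $\calC_i$ with $i\neq j$. Counting the identity, we get $k(M_j)\geq t\geq n/2$. Invariable generation forces $M_j$ to miss $\calC_j$, so the $M_j$ are pairwise non-conjugate. At most $n/2$ of them are intransitive, and at most $\Delta(n)-2$ are transitive and imprimitive, one for each block size. By Proposition~\ref{p: upper}, the number of primitive ones is $O(\log n/\log\log n)$.
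\end{proof}

\begin{thebibliography}{GMPS15}

\bibitem[Apo76]{Apo}
T.~M. Apostol.
\newblock {\em Introduction to analytic number theory}.
\newblock Springer, 1976.

\bibitem[BHR13]{BHR}
J.~N. Bray, D.~F. Holt, and C.~M. Roney-Dougal.
\newblock {\em The maximal subgroups of the low-dimensional finite classical groups}.
\newblock Cambridge University Press, 2013.

\bibitem[Dix92]{Dix}
J.~D. Dixon.
\newblock Random sets which invariably generate the symmetric group.
\newblock {\em Discrete Math.}, 105:25--39, 1992.

\bibitem[DM96]{DM}
J.~D. Dixon and B.~Mortimer.
\newblock {\em Permutation groups}.
\newblock Springer, 1996.

\bibitem[FG12]{FG}
J.~Fulman and R.~M. Guralnick.
\newblock Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements.
\newblock {\em Trans. Amer. Math. Soc.}, 364:3023--3070, 2012.

\bibitem[GG20a]{GG}
D.~Garzoni and N.~Gill.
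\newblock Large minimal invariable generating sets in the finite symmetric groups.
\newblock arXiv:2012.08815, 2020.

\bibitem[GG20b]{GGclasses}
D.~Garzoni and N.~Gill.
\newblock On the number of conjugacy classes of a primitive permutation group with nonabelian socle.
\newblock arXiv:2012.05547, 2020.

\bibitem[GL20]{GL}
D.~Garzoni and A.~Lucchini.
\newblock Minimal invariable generating sets.
\newblock {\em J. Pure Appl. Algebra}, 224:218--238, 2020.

\bibitem[GMPS15]{GMPS}
S.~Guest, J.~Morris, C.~E. Praeger, and P.~Spiga.
\newblock On the maximum orders of elements of finite almost simple groups and primitive permutation groups.
\newblock {\em Trans. Amer. Math. Soc.}, 367:7665--7694, 2015.

\bibitem[Kan07]{Kane}
D.~M. Kane.
\newblock Improved bounds on the number of ways of expressing $t$ as a binomial coefficient.
\newblock {\em Integers}, 7:A53, 2007.

\bibitem[Kan79]{Kantor}
W.~M. Kantor.
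\newblock Permutation representations of the finite classical groups of small degree or rank.
\newblock {\em J. Algebra}, 60:158--168, 1979.

\bibitem[KLST90]{KLST}
W.~Kimmerle, R.~Lyons, R.~Sandling, and D.~N. Teague.
\newblock Composition factors from the group ring and Artin's theorem on orders of simple groups.
\newblock {\em Proc. London Math. Soc. (3)}, 60:89--122, 1990.

\bibitem[LPS88]{LPS}
M.~W. Liebeck, C.~E. Praeger, and J.~Saxl.
\newblock On the O'Nan--Scott theorem for finite primitive permutation groups.
\newblock {\em J. Austral. Math. Soc. Ser. A}, 44:389--396, 1988.

\bibitem[LS96]{LS}
M.~W. Liebeck and A.~Shalev.
\newblock Maximal subgroups of symmetric groups.
\newblock {\em J. Combin. Theory Ser. A}, 75:341--352, 1996.

\bibitem[Rob83]{Robin}
G.~Robin.
\newblock Estimation de la fonction de Tchebychef $\theta$ sur le $k$-i\`eme nombre premier et grandes valeurs de la fonction $\omega(n)$ nombre de diviseurs premiers de $n$.
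\newblock {\em Acta Arith.}, 42:367--389, 1983.

\bibitem[Sin71]{Sin}
D.~Singmaster.
\newblock How often does an integer occur as a binomial coefficient?
\newblock {\em Amer. Math. Monthly}, 78:385--386, 1971.

\end{thebibliography}

\end{document}
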